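\documentclass[reqno,12pt,centertags]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\sd}{\mathsf c}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ip}[theorem]{Inverse Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inverse resonance problem for the Rayleigh system]
{Solving the inverse resonance problem for the Rayleigh system by the method of spectral mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}


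\begin{abstract}
We study the recovery of a stratified isotropic elastic half-space from the wavenumber resonances of the Rayleigh system. We prove that the resonances at a single frequency determine both Lam\'e parameters and the density, up to a common constant factor. The coefficients are piecewise smooth and constant below some depth. Neither this depth nor the interfaces are assumed to be known. The result confirms a conjecture of de Hoop and Iantchenko and shows that the additional data in that conjecture are unnecessary. The proof combines a quadratic identity for the four branches of the Rayleigh determinant with the method of spectral mappings.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is an inverse spectral problem for the Rayleigh system
\begin{equation}\label{sys}
\begin{aligned}
u'&=\xi w+\frac{\sigma}{\mu}, &\qquad \sigma'&=(\zeta\xi^2-\omega^2\rho)u+\gamma\xi\tau,\\
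w'&=-\gamma\xi u+\frac{\tau}{m}, & \tau'&=-\omega^2\rho w-\xi\sigma,
\end{aligned}
\qquad z>0,
\end{equation}
with the free surface conditions $\sigma(0)=\tau(0)=0$. Here $\lambda(z)$ and $\mu(z)$ are the Lam\'e parameters at the depth $z$, $\rho(z)$ is the density, and
$$
m=\lambda+2\mu,\qquad \gamma=\frac{\lambda}{m},\qquad \zeta=\frac{4\mu(\lambda+\mu)}{m}.
$$
The system describes elastic waves with the displacement $(u,0,iw)e^{i(\xi x-\omega t)}$, and $\sigma,\tau$ are the amplitudes of the traction (see \cite[Chapter~7]{AR}). The frequency $\omega>0$ is fixed, and the wavenumber $\xi$ is the spectral parameter. If the medium is homogeneous below some depth, then its guided and leaking modes correspond to the zeros of the Rayleigh determinant on a four-sheeted Riemann surface. These zeros are called wavenumber resonances.

Inverse resonance problems are well understood for the scalar Schr\"odinger equation. On the half-line, a compactly supported potential is determined by its eigenvalues and resonances (see Korotyaev \cite{Kor1} and Brown, Knowles and Weikard \cite{BKW}). The reason is that the Jost function is recovered from its zeros and carries all the spectral information. On the whole line, the resonances give only one entry of the scattering matrix, and uniqueness fails in general (see Zworski \cite{Zw} and Korotyaev \cite{Kor2}). The Rayleigh system presents a similar difficulty, because its resonances are the zeros of the determinant of a matrix Jost function.

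The inverse spectral theory of the system \eqref{sys} goes back to Pekeris \cite{Pek}. Markushevich \cite{Mar} reduced the system with smooth coefficients to a matrix Sturm--Liouville equation. This reduction was used by Beals, Henkin and Novikova \cite{BHN} and by de Hoop and Iantchenko \cite{HI1} to recover the medium from matrix-valued spectral data. In particular, it is proved in \cite{HI1} that such data at two frequencies determine the two Lam\'e parameters. A semiclassical inverse problem for Rayleigh waves was solved in \cite{HIHZ} for a constant Poisson ratio. For bounded bodies, uniqueness at a fixed frequency is known when a boundary operator is given (see \cite{BHFVZ} and the recent preprint \cite{DDDZ}). For Love waves, which obey a scalar equation, the inverse resonance problem was solved by Sottile \cite{Sot1}, and the recovery of homogeneous layers from dispersion curves was studied in \cite{HGIR}.

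The resonances of the Rayleigh system were investigated by de Hoop and Iantchenko \cite{HI2} and by Sottile \cite{Sot2}. Both papers concern the direct problem. In \cite[Section~8]{HI2}, it is conjectured that the resonances, together with the wavenumbers at which no mode conversion occurs, determine the reflection matrix, and that the reflection matrix determines the boundary matrix. To the best of our knowledge, this conjecture has remained open.

We prove that the resonances alone, at one frequency, determine all three functions $\lambda,\mu,\rho$ up to the obvious common factor. No genericity assumption is imposed. The resonances may be multiple, and the coefficients may jump at finitely many unknown depths.

The scheme of the proof is taken from the work of Guan, Yang and Bondarenko \cite{GYB} on Barcilon's problem \cite{Bar} for fourth-order operators. There, three spectra are interpreted as zeros of minors related to the Weyl--Yurko matrix. A quadratic relation, which follows from the Lagrange identity, supplies the entries that are not given. The remaining freedom is then analysed by Yurko's method of spectral mappings \cite{Yur}. In our problem, the four branches of the Rayleigh determinant give four minors, and the Lagrange identity gives the square of the missing one. Three new difficulties arise. First, the zeros determine the Rayleigh determinant only up to a factor that cannot be found from its asymptotics on the physical sheet. We find this factor by estimating the argument of the determinant on another sheet. Second, the missing minor is known only up to sign. Third, the matrix of spectral mappings is a priori a polynomial of unknown degree. The last two difficulties are resolved together by a positivity argument at the free surface.

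The rest of the paper has four sections. Section~\ref{sec:main} defines the resonances and states the theorems. Section~\ref{sec:prelim} collects the required properties of the system and of its determinant. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:special} applies them to particular classes of media and to the conjecture from \cite{HI2}.

\section{Main results}\label{sec:main}

We first describe the admissible coefficients. A triple $\mathcal L=(\lambda,\mu,\rho)$ of real functions on $(0,\infty)$ is called a \emph{medium} if there are points $0=z_0<z_1<\dots<z_N=H$ with the following properties.
\begin{enumerate}
\item The restrictions of $\mu$, $\lambda$, $\rho$ to each layer $(z_{j-1},z_j)$ extend to the closed layer as functions of the classes $C^2$, $C^1$, $C$, respectively. These extensions satisfy
\begin{equation}\label{pos}
\mu>0,\qquad \lambda+\mu>0,\qquad \rho>0.
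\end{equation}
\item For $z>H$, the functions $\lambda,\mu,\rho$ are equal to constants $\lambda_0,\mu_0,\rho_0$ satisfying \eqref{pos}.
\end{enumerate}
The values at the points $z_j$ are disregarded. Note that \eqref{pos} implies $m>\mu$ and $\zeta>0$.

Put $U=\col(u,w)$, $T=\col(\sigma,\tau)$ and $y=\col(U,T)$. Then \eqref{sys} takes the form $y'=F(z,\xi)y$, where
\begin{equation}\label{F}
\begin{gathered}
F=\begin{pmatrix}\xi\sa&\sb\\ \xi^2\sd-\omega^2\rho I&-\xi\sa^T\end{pmatrix},\\
\sa=\begin{pmatrix}0&1\\-\gamma&0\end{pmatrix},\qquad
\sb=\begin{pmatrix}1/\mu&0\\0&1/m\end{pmatrix},\qquad
\sd=\begin{pmatrix}\zeta&0\\0&0\end{pmatrix},
\end{gathered}
\end{equation}
and $I$ is the identity matrix. Solutions $y$ are continuous across the interfaces $z_j$.

Define the numbers $0<k_P<k_S$ by $k_P^2=\omega^2\rho_0/(\lambda_0+2\mu_0)$ and $k_S^2=\omega^2\rho_0/\mu_0$, and consider the Riemann surface
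$$
\mathcal R=\{(\xi^2,q_P,q_S)\in\mathbb C^3\colon\ q_P^2=\xi^2-k_P^2,\ \ q_S^2=\xi^2-k_S^2\}.
$$
It has four sheets over the $\xi^2$-plane. Since $q_P-q_S=(k_S^2-k_P^2)/(q_P+q_S)$, the function $t=q_P+q_S$ is a global coordinate, which identifies $\mathcal R$ with $\mathbb C\setminus\{0\}$. The points with $\xi>k_S$, $q_P>0$, $q_S>0$ form the \emph{physical ray}.

The Jost solutions $f_P$ and $f_S$ are the solutions of \eqref{sys} such that, for $z\ge H$,
\begin{equation}\label{jost}
\begin{aligned}
f_P&=e^{-q_Pz}\col\bigl(\xi,\ q_P,\ -2\mu_0\xi q_P,\ \omega^2\rho_0-2\mu_0\xi^2\bigr),\\
f_S&=e^{-q_Sz}\col\bigl(q_S,\ \xi,\ \omega^2\rho_0-2\mu_0\xi^2,\ -2\mu_0\xi q_S\bigr).
\end{aligned}
\end{equation}
Let $U_f$ and $T_f$ be the upper and the lower $(2\times2)$-blocks of the matrix $f=(f_P,f_S)$. The \emph{boundary matrix} and the \emph{Rayleigh determinant} are
$$
\mathcal B:=T_f(0),\qquad \Delta:=\det\mathcal B .
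$$
It is shown in Section~\ref{sec:prelim} that $\Delta$ is even in $\xi$, holomorphic on $\mathcal R$, and not identically zero. We write $\Delta=\Delta(q_P,q_S)$. The zeros of $\Delta$ on $\mathcal R$ are called the \emph{resonances}, and $\mathfrak S$ denotes their set, counted with multiplicities. Thus a resonance is a triple $(\xi^2,q_P,q_S)$ for which a nontrivial combination of $f_P$ and $f_S$ satisfies the free surface conditions. The guided modes are included. One can also define the resonances on the double covering of $\mathcal R$ that distinguishes $\xi$ from $-\xi$. Since $\Delta$ is even, this gives the same information.

\begin{ip}\label{ip}
Given $\omega$, the constants $\lambda_0,\mu_0,\rho_0$, and the resonances $\mathfrak S$, find the functions $\lambda$, $\mu$ and $\rho$.
\end{ip}

Let $\tilde{\mathcal L}=(\tilde\lambda,\tilde\mu,\tilde\rho)$ be a second medium, considered at the same frequency $\omega$. All objects attached to it are marked with a tilde. Its interfaces and its depth $\tilde H$ may differ from those of $\mathcal L$. Our main result is the uniqueness theorem for Inverse Problem~\ref{ip}.

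\begin{theorem}\label{thm:main}
Suppose that $(\lambda_0,\mu_0,\rho_0)=(\tilde\lambda_0,\tilde\mu_0,\tilde\rho_0)$. If $\mathfrak S=\tilde{\mathfrak S}$, then $\lambda=\tilde\lambda$, $\mu=\tilde\mu$ and $\rho=\tilde\rho$ on $(0,\infty)$.
\end{theorem}

One may ask how much is lost when the constants $\lambda_0,\mu_0,\rho_0$ are not given. The next theorem shows that exactly one number is lost.

\begin{theorem}\label{thm:scale}
Every medium has at least one resonance. Two arbitrary media satisfy $\mathfrak S=\tilde{\mathfrak S}$ if and only if $(\lambda,\mu,\rho)=c\,(\tilde\lambda,\tilde\mu,\tilde\rho)$ for a constant $c>0$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Below, $C$ and $c$ denote various positive constants, and $n$ denotes various integers. They may depend on the media and on $\omega$, but not on $z$ or $\xi$. We use the following standard consequence of the Phragm\'en--Lindel\"of theorem for an angle (see \cite[Lecture~6]{Lev}) and of Liouville's theorem.

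\begin{proposition}\label{prop:PL}
If an entire function of exponential type is $O(|\xi|^n)$, $n\ge0$, on the real and on the imaginary axes, then it is a polynomial of degree at most $n$.
\end{proposition}

Let $\mathcal T(z,x,\xi)$ be the transfer matrix of \eqref{sys}, so that $y(z)=\mathcal T(z,x,\xi)y(x)$ for every solution. It is entire in $\xi$ and real for real $\xi$. Introduce the Lagrange bracket
$$
\langle y,\hat y\rangle:=y^TJ\hat y=U^T\hat T-T^T\hat U,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$
The same notation is used for matrices with four rows. By \eqref{F}, we have $F^TJ+JF=0$. Hence the bracket of two solutions does not depend on $z$, that is, $\mathcal T$ is symplectic. Moreover,
\begin{equation}\label{parity}
F(z,-\xi)=\Sigma F(z,\xi)\Sigma,\qquad \Sigma:=\diag(1,-1,1,-1).
\end{equation}
Denote by $\varphi(z,\xi)$ the $(4\times2)$-solution with $\varphi(0,\xi)=\col(I,0)$. Its columns span the solutions satisfying the free surface conditions, and
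\begin{equation}\label{brackets}
\langle\varphi,\varphi\rangle=0,\qquad \langle\varphi,f\rangle=\mathcal B .
\end{equation}

Our first lemma removes the term with $\xi^2$ from the system. It is a first-order variant of the substitutions of Pekeris \cite{Pek} and Markushevich \cite{Mar}.

\begin{lemma}\label{lem:dirac}
In each layer, the vector
\begin{equation}\label{Gamma}
v=\Gamma(z,\xi)y:=\col\bigl(u,\ \ \sigma+2\mu\xi w+\mu'u,\ \ -w,\ \ \tau+2\mu\xi u+\mu'w\bigr)
\end{equation}
satisfies the system
\begin{equation}\label{dirac}
v'=(\xi K+V(z))v,\qquad K=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad V=\begin{pmatrix}V_1&0\\0&V_2\end{pmatrix},
\end{equation}
where $\kappa:=\mu''-\omega^2\rho$ and
\begin{equation}\label{V}
V_1=\begin{pmatrix}-\mu'/\mu&1/\mu\\ \kappa-(\mu')^2/\mu&\mu'/\mu\end{pmatrix},\qquad
V_2=\begin{pmatrix}-\mu'/m&-1/m\\ (\mu')^2/m-\kappa&\mu'/m\end{pmatrix}.
\end{equation}
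Consequently,
\begin{equation}\label{Test}
\|\mathcal T(z,x,\xi)\|\le C(1+|\xi|)^ne^{|\Re\xi|\,|z-x|},\qquad z,x\in[0,H],\quad \xi\in\mathbb C.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=\tau+2\mu\xi u$ and $r=\sigma+2\mu\xi w$. Since $\zeta-2\mu\gamma=2\mu$ and $\gamma+2\mu/m=1$, the system \eqref{sys} becomes
\begin{equation}\label{pr}
\begin{aligned}
u'&=-\xi w+r/\mu,&\qquad r'&=\xi p-\omega^2\rho u+2\mu'\xi w,\\
w'&=-\xi u+p/m,& p'&=\xi r-\omega^2\rho w+2\mu'\xi u.
\end{aligned}
\end{equation}
Differentiating $v=\col(u,r+\mu'u,-w,p+\mu'w)$, we get \eqref{dirac}. The matrix $K$ is real and symmetric with $\|K\|=1$, so $|v(z)|\le Ce^{|\Re\xi||z-x|}|v(x)|$ within a layer. The matrices $\Gamma^{\pm1}$ are polynomials of degree one in $\xi$. Multiplying the estimates for the individual layers, we obtain \eqref{Test}.
\end{proof}

Next, we express $\Delta$ through minors. Such minors are customary in computational seismology (see \cite{Dun}). Let $L(\xi)$ be the matrix which sends $y$ to $\col(p,p',r,r')$ in the homogeneous region, that is,
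$$
p=\tau+2\mu_0\xi u,\quad r=\sigma+2\mu_0\xi w,\quad p'=\xi r-\omega^2\rho_0w,\quad r'=\xi p-\omega^2\rho_0u.
$$
Both $L$ and $L^{-1}$ are real polynomials in $\xi$. Substitution gives
\begin{gather}
\omega^2\rho_0\langle y,\hat y\rangle=(p\hat p'-p'\hat p)+(r\hat r'-r'\hat r),\label{Lbr}\\
L(-\xi)\Sigma=\diag(-1,-1,1,1)L(\xi),\label{Lpar}
\end{gather}
and, for $z\ge H$,
\begin{equation}\label{Lf}
Lf_P=\omega^2\rho_0e^{-q_Pz}\col(1,-q_P,0,0),\qquad Lf_S=\omega^2\rho_0e^{-q_Sz}\col(0,0,1,-q_S).
\end{equation}
In particular, $f_P$ and $f_S$ are linearly independent, and $\langle f,f\rangle=0$. Denote the rows of the $(4\times2)$-matrix $L(\xi)\varphi(H,\xi)$ by $\ell_1,\dots,\ell_4$, and put $\Delta_{jk}(\xi):=\det\col(\ell_j,\ell_k)$. By \eqref{Test}, these minors are entire functions of exponential type. They are real for real $\xi$.

The relation \eqref{quad} below is the counterpart of the quadratic relation for the Weyl--Yurko matrix in \cite{GYB}.

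\begin{lemma}\label{lem:minors}
The functions $\Delta_{13},\Delta_{14},\Delta_{23},\Delta_{24}$ are even, $\Delta_{12}(0)=0$, and
\begin{gather}
\Delta(q_P,q_S)=e^{-(q_P+q_S)H}\bigl(q_Pq_S\Delta_{13}+q_P\Delta_{14}+q_S\Delta_{23}+\Delta_{24}\bigr),\label{Dmin}\\
\Delta_{34}=-\Delta_{12},\qquad \Delta_{12}^2=\Delta_{14}\Delta_{23}-\Delta_{13}\Delta_{24}.\label{quad}
\end{gather}
Consequently, $\Delta$ is holomorphic on $\mathcal R$, $\ln|\Delta|\le C(|t|+|t|^{-1})$, and
\begin{equation}\label{four}
\Delta(-q_P,q_S)\Delta(q_P,-q_S)-\Delta(q_P,q_S)\Delta(-q_P,-q_S)=4q_Pq_S\Delta_{12}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{parity}, we have $\varphi(z,-\xi)=\Sigma\varphi(z,\xi)\diag(1,-1)$. Together with \eqref{Lpar}, this shows that the four indicated minors are even and that $\Delta_{12}$ is odd. Evaluating $\mathcal B=\langle\varphi,f\rangle$ at $z=H$ by means of \eqref{Lbr} and \eqref{Lf}, we find
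\begin{equation}\label{Drows}
\Delta=e^{-(q_P+q_S)H}\det\col(q_P\ell_1+\ell_2,\ q_S\ell_3+\ell_4),
\end{equation}
which is \eqref{Dmin}. In view of \eqref{Lbr}, the equality $\langle\varphi,\varphi\rangle=0$ means that $\Delta_{12}+\Delta_{34}=0$. The Pl\"ucker identity $\Delta_{12}\Delta_{34}-\Delta_{13}\Delta_{24}+\Delta_{14}\Delta_{23}=0$ now gives \eqref{quad}. The relation \eqref{four} follows from \eqref{Dmin} and \eqref{quad}. The growth estimate holds because $\xi$, $q_P$ and $q_S$ are $O(|t|+|t|^{-1})$.
\end{proof}

The behaviour of solutions for large real $\xi$ is governed by the matrix
$$
\mathcal A(z):=\begin{pmatrix}\sa&\sb\\ \sd&-\sa^T\end{pmatrix}.
$$
Indeed, with $\Xi:=\diag(1,1,\xi,\xi)$,
\begin{equation}\label{scaled}
\Xi^{-1}F\,\Xi=\xi\mathcal A-\frac{\omega^2\rho}{\xi}\begin{pmatrix}0&0\\I&0\end{pmatrix}.
\end{equation}
We need the classical static impedance matrices (see, e.g., \cite{Tan})
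\begin{equation}\label{Z}
Z_\pm:=\frac{2\mu}{m+\mu}\begin{pmatrix}m&\mp\mu\\ \mp\mu&m\end{pmatrix},\qquad
Z_\pm^{-1}=\frac{1}{2\mu(m-\mu)}\begin{pmatrix}m&\pm\mu\\ \pm\mu&m\end{pmatrix}.
\end{equation}
They are positive definite, since $m>\mu$. Matrix multiplication shows that
\begin{equation}\label{ric}
\sa+\sb Z_+=\frac1{m+\mu}\begin{pmatrix}2m&m-\mu\\ \mu-m&2\mu\end{pmatrix},\qquad
\sd-\sa^TZ_+=Z_+(\sa+\sb Z_+).
\end{equation}
The first matrix in \eqref{ric} has trace $2$ and determinant $1$. Conjugation by $\diag(1,-1,-1,1)$ changes $\mathcal A$ to $-\mathcal A$. It follows that
\begin{equation}\label{Vpm}
\mathcal V_\pm:=\{\col(\pm Z_\pm^{-1}T,\ T)\colon T\in\mathbb C^2\}
\end{equation}
are the root subspaces of $\mathcal A$ for the eigenvalues $\pm1$.

\begin{lemma}\label{lem:ray}
On the physical ray, for large $\xi$ and $z\in[0,H]$,
\begin{equation}\label{rayest}
\|\varphi(z)\|\le C\xi^ne^{\xi z},\qquad \|f(z)\|\le C\xi^ne^{-\xi z},\qquad c\,\xi^2\le|\Delta|\le C\xi^n .
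\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{Test} and \eqref{jost}, because $q_P,q_S=\xi+O(\xi^{-1})$. Let us prove the lower bound.

Let $y$ be a real linear combination of $f_P$ and $f_S$, and fix $z\ge0$. Integration of $(U^TT)'$ gives
\begin{equation}\label{energy}
-U^T(z)T(z)=\int_z^\infty\Bigl(\zeta\xi^2u^2+\frac{\sigma^2}{\mu}+\frac{\tau^2}{m}-\omega^2\rho|U|^2\Bigr)dx.
\end{equation}
With norms in $L_2(z,\infty)$, put $e=u'-\xi w$ and
$$
E^2=\|\xi u\|^2+\|w'\|^2+\|e\|^2,\qquad X=\|\xi w\|.
$$
Since $\sigma=\mu e$ and $w'=\tau/m-\gamma\xi u$, the first three terms in \eqref{energy} contribute at least $cE^2$. We now check Korn's inequality. We have
$$
\xi u^2(z)\le2\|\xi u\|\|u'\|\le2E(E+X),\qquad \xi w^2(z)\le 2EX .
$$
Therefore,
$$
X^2=\xi\int_z^\infty w(u'-e)\,dx=-\xi u(z)w(z)-\xi\int_z^\infty(uw'+we)\,dx\le2E^2+3EX .
$$
Hence $X\le4E$, $\|U\|^2\le17E^2/\xi^2$ and $\xi|U(z)|^2\le18E^2$. For large $\xi$, the relation \eqref{energy} thus yields
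$$
-U^T(z)T(z)\ge cE^2\ge c_0\,\xi|U(z)|^2,\qquad c_0>0.
$$
If $U(z)=0$, then $E=0$, and so $y\equiv0$. Thus $U_f(z)$ is invertible. The matrix $Z:=-\xi^{-1}T_fU_f^{-1}$ is continuous in $z$, it is symmetric because $\langle f,f\rangle=0$, and $Z\ge c_0I$.

In each layer, put $G:=Z_+U_f-\xi^{-1}T_f=(Z_++Z)U_f$. By \eqref{scaled} and \eqref{ric},
$$
G'=-\xi(\sa^T+Z_+\sb)G+(Z_+'+\omega^2\rho\,\xi^{-1}I)U_f .
$$
Since $U_fG^{-1}=(Z_++Z)^{-1}$ is bounded, we get $(\ln|\det G|)'=-2\xi+O(1)$. At an interface, only $Z_+$ jumps. For fixed positive definite matrices $Z_1$ and $Z_2$, the ratio $\det(Z_1+Z)/\det(Z_2+Z)$ lies between two positive constants for all $Z\ge0$. Consequently,
$$
|\det G(0)|\ge ce^{2\xi H}|\det G(H-0)|\ge ce^{2\xi H}|\det U_f(H)|\ge c(\xi^2-q_Pq_S)\ge c.
$$
Here we used \eqref{jost} and the limit $\xi^2-q_Pq_S\to(k_P^2+k_S^2)/2$. Finally, $Z\ge c_0I$ implies $\det Z\ge c\det(Z_++Z)$, and so
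$$
|\Delta|=\xi^2\det Z(0)\,|\det U_f(0)|\ge c\,\xi^2|\det G(0)|\ge c\,\xi^2. \qedhere
$$
\end{proof}

The physical ray tends to the end $t=\infty$ of $\mathcal R$. The next lemma controls $\Delta$ at the other end $t=0$. Its proof uses the phase function of matrix oscillation theory (see \cite[Chapter~10]{Atk}).

\begin{lemma}\label{lem:arg}
For $s\ge0$, put $s_P=\sqrt{s^2+k_P^2}$ and $s_S=\sqrt{s^2+k_S^2}$. The function $s\mapsto\Delta(-is_P,is_S)$ has no zeros on $[0,\infty)$, and any continuous branch of its argument is bounded.
\end{lemma}

\begin{proof}
Let $\xi=is$. In the variables $(u,iw,\sigma,-i\tau)$, the system \eqref{sys} has real coefficients, and the Lagrange bracket keeps its form. Define $(2\times2)$-matrices $X(z,s)$ and $Y(z,s)$ by
$$
\col(X,Y):=\diag(1,i,1,-i)\,\varphi(z,is)\,\diag(1,-i).
$$
Then $X(0,s)=I$ and $Y(0,s)=0$. Hence $X$ and $Y$ are real, $X^TY$ is symmetric, and $\col(X,Y)$ has rank two.

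Let $\mathfrak H$ be the convex set of complex symmetric $(2\times2)$-matrices $\Omega$ with positive definite imaginary part. Put
$$
\mathcal D(z,\Omega,s):=\det(Y+\Omega X),\qquad (z,\Omega,s)\in[0,H]\times\mathfrak H\times[0,\infty).
$$
If $(Y+\Omega X)h=0$, then $0=\Im\bigl(h^*X^T(Y+\Omega X)h\bigr)=(Xh)^*(\Im\Omega)Xh$. So $Xh=Yh=0$ and $h=0$. Thus $\mathcal D$ has no zeros, and it has a continuous argument $\vartheta(z,\Omega,s)$ on its convex domain. On a segment in $\mathfrak H$, the function $\mathcal D$ is a polynomial of degree at most two without zeros. Therefore,
\begin{equation}\label{2pi}
|\vartheta(z,\Omega_1,s)-\vartheta(z,\Omega_2,s)|\le2\pi,\qquad \Omega_1,\Omega_2\in\mathfrak H .
\end{equation}

In a fixed layer, put
$$
S(z,s):=\begin{pmatrix}\mu'&2\mu s\\2\mu s&-\mu'\end{pmatrix},\qquad \hat Y:=Y+SX,\qquad \Theta:=\hat Y+iX .
$$
In terms of the components of the vector \eqref{Gamma}, the columns of $X$ and $\hat Y$ have the form $\col(v_1,-iv_3)$ and $\col(v_2,-iv_4)$, respectively. Hence \eqref{dirac} implies
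$$
\Theta'=s\begin{pmatrix}0&-1\\1&0\end{pmatrix}\Theta+M_1(z)X+M_2(z)\hat Y,
$$
where $M_1$ and $M_2$ are bounded and independent of $s$. Since $X^T\hat Y$ is symmetric, we have $\Theta^*\Theta=X^TX+\hat Y^T\hat Y$. So the norms of $X\Theta^{-1}$ and $\hat Y\Theta^{-1}$ do not exceed $1$. The coefficient of $s$ has zero trace, and we conclude that $|\tr(\Theta'\Theta^{-1})|\le C$ uniformly in $s$. As $\det\Theta=\mathcal D(z,S+iI,s)$, the increment of $\vartheta(z,S(z,s)+iI,s)$ over the layer is bounded uniformly in $s$. Also, $\mathcal D(0,iI,s)=-1$ for all $s$. Using \eqref{2pi} at the points $z_0,\dots,z_N$, we obtain
\begin{equation}\label{thetaH}
|\vartheta(H,\Omega,s)|\le C,\qquad \Omega\in\mathfrak H,\quad s\ge0.
\end{equation}

It remains to relate $\Delta$ to $\mathcal D$. Let $S_0$ be the matrix $S$ with $\mu\equiv\mu_0$. Let $X_1,X_2$ and $Y_1,Y_2$ be the rows of $X(H,s)$ and of $Y(H,s)+S_0X(H,s)$, respectively. The definition of $L$ gives
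\begin{align*}
(q_P\ell_1+\ell_2)\diag(1,-i)&=i(sY_1+q_PY_2+\omega^2\rho_0X_2),\\
(q_S\ell_3+\ell_4)\diag(1,-i)&=-(-q_SY_1+sY_2+\omega^2\rho_0X_1).
\end{align*}
Substituting these rows into \eqref{Drows} with $q_P=-is_P$ and $q_S=is_S$, we find
$$
\Delta(-is_P,is_S)=e^{-i(s_S-s_P)H}(s^2+s_Ps_S)\,\mathcal D(H,\Omega_0,s),
$$
where
$$
\Omega_0=S_0+\frac{\omega^2\rho_0}{s^2+s_Ps_S}\begin{pmatrix}is_P&s\\ s&is_S\end{pmatrix}\in\mathfrak H .
$$
Since $s_S-s_P$ is bounded, the assertion follows from \eqref{thetaH}.
\end{proof}

The function $\Delta$ takes conjugate values at conjugate points of $\mathcal R$. Hence Lemma~\ref{lem:arg} for $s=0$ and the identity \eqref{four} for $\xi=0$ give
\begin{equation}\label{zero}
\Delta(ik_P,ik_S)\Delta(-ik_P,-ik_S)=\Delta(-ik_P,ik_S)\Delta(ik_P,-ik_S)\ne0.
\end{equation}

\section{Proofs of main theorems}\label{sec:proofs}

The plan for Theorem~\ref{thm:main} is the following. The resonances give $\Delta$ up to a constant factor. By Lemma~\ref{lem:minors}, this gives all the minors except for the sign of $\Delta_{12}$. For either sign, we construct a matrix of spectral mappings that is polynomial in $\xi$. The free surface conditions force it to be trivial at $z=0$, and we then move down layer by layer.

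\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding points to a partition does not change $f$ or $\Delta$. So we may assume that the two media have the same partition $z_0,\dots,z_N=H$ and that both are equal to $(\lambda_0,\mu_0,\rho_0)$ in the last layer. The surface $\mathcal R$ and the matrix $L$ are common to the two media. We proceed in four steps.

\medskip
\textbf{Step 1.} We show that $\Delta=c_1\tilde\Delta$ with a constant $c_1\ne0$.

The function $h=\Delta/\tilde\Delta$ is holomorphic and has no zeros for $t\ne0$. Hence $h=t^le^{g(t)}$, where $l\in\mathbb Z$ and $g(t)=\sum_{k\in\mathbb Z}g_kt^k$. The mean value of $\ln|\Delta|$ over the circle $|t|=R$ is a convex function of $\ln R$, so it is at least $-C(1+|\ln R|)$. Together with the upper bound in Lemma~\ref{lem:minors}, this shows that the mean value of $\bigl|\ln|\Delta|\bigr|$ is at most $C(R+R^{-1})$. The same is true for $\tilde\Delta$, and therefore for the mean value of $|\Re g|$. Estimating the Fourier coefficients of $\Re g$, we get
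$$
|g_kR^k+\overline{g_{-k}}R^{-k}|\le C(R+R^{-1}),\qquad k\ge1,\quad R>0.
$$
Thus $g_k=0$ for $|k|\ge2$, and
$$
h=c_1t^l\exp\bigl(\alpha(q_P+q_S)+\beta(q_P-q_S)\bigr).
$$
The logarithmic derivative of $h$ is real on the physical ray, so $\alpha$ and $\beta$ are real.

By Lemma~\ref{lem:ray}, $\ln|h|=O(\ln\xi)$ on the physical ray. There $q_P+q_S\sim2\xi$ and $q_P-q_S\to0$, so $\alpha=0$. On the curve from Lemma~\ref{lem:arg}, the argument of $t=i(s_S-s_P)$ is constant, and $\arg h=\mathrm{const}-\beta(s_P+s_S)$. This argument is bounded, so $\beta=0$. Finally, dividing the relations \eqref{zero} for the two media, we get $(k_S+k_P)^{2l}=(k_S-k_P)^{2l}$. Hence $l=0$.

\medskip
\textbf{Step 2.} We construct the matrix of spectral mappings and show that it is a polynomial in $\xi$.

Apply \eqref{Dmin} for the four choices of the signs of $q_P$ and $q_S$. By Step~1, we get $\Delta_{jk}=c_1\tilde\Delta_{jk}$ for $j=1,2$ and $k=3,4$. Since the minors are entire, \eqref{quad} implies
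$$
\Delta_{12}=\varepsilon c_1\tilde\Delta_{12},\qquad \Delta_{34}=\varepsilon c_1\tilde\Delta_{34},
$$
where $\varepsilon\in\{1,-1\}$ does not depend on $\xi$. Put
$$
\mathcal E(\xi):=L^{-1}(\xi)\diag(1,1,\varepsilon,\varepsilon)L(\xi),\qquad I_\varepsilon:=\diag(1,\varepsilon).
$$
The matrix $\mathcal E$ is a real polynomial. By \eqref{Lbr}--\eqref{Lf}, it is symplectic, $\mathcal E(-\xi)=\Sigma\mathcal E(\xi)\Sigma$, and $\mathcal E\tilde f(H)=f(H)I_\varepsilon$. Each of the six minors of $L\varphi(H)$ is $\varepsilon c_1$ times the corresponding minor of $L\mathcal E\tilde\varphi(H)$. Both matrices have rank two, so they have the same column space. Thus, for every $\xi\in\mathbb C$, there is an invertible $(2\times2)$-matrix $A(\xi)$ such that
\begin{equation}\label{planes}
\mathcal E(\xi)\tilde\varphi(H,\xi)=\varphi(H,\xi)A(\xi).
\end{equation}

Define
$$
\mathcal P(z,\xi):=\mathcal T(z,H,\xi)\,\mathcal E(\xi)\,\tilde{\mathcal T}(H,z,\xi),\qquad z\in[0,H].
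$$
This matrix is symplectic, continuous in $z$, and real for real $\xi$. It satisfies
\begin{gather}
\mathcal P'=F\mathcal P-\mathcal P\tilde F,\qquad \mathcal P(z,-\xi)=\Sigma\mathcal P(z,\xi)\Sigma,\label{Peq}\\
\mathcal P\tilde\varphi=\varphi A,\qquad \mathcal P\tilde f=fI_\varepsilon .\label{Pmap}
\end{gather}
By \eqref{Test}, $\mathcal P$ is entire of exponential type and is $O(|\xi|^n)$ on the imaginary axis.

Now let $\xi$ be large and lie on the physical ray. From \eqref{brackets} and \eqref{Pmap}, we get $A^T\mathcal BI_\varepsilon=\tilde{\mathcal B}$. The columns of $\tilde\varphi$ and $\tilde f$ form a basis, and every $y\in\mathbb C^4$ has the expansion
$$
y=\tilde f\tilde{\mathcal B}^{-1}\langle\tilde\varphi,y\rangle-\tilde\varphi(\tilde{\mathcal B}^T)^{-1}\langle\tilde f,y\rangle .
$$
Therefore,
$$
\mathcal P=\bigl(fI_\varepsilon\tilde{\mathcal B}^{-1}\tilde\varphi^T-\varphi(\mathcal B^T)^{-1}I_\varepsilon\tilde f^T\bigr)J .
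$$
By Lemma~\ref{lem:ray}, the matrices $\mathcal B^{-1}$ and $\tilde{\mathcal B}^{-1}$ are polynomially bounded, and the exponential factors in each product cancel. So $\mathcal P=O(\xi^n)$ as $\xi\to+\infty$. By \eqref{Peq}, the same bound holds as $\xi\to-\infty$. Proposition~\ref{prop:PL} shows that $\mathcal P(z,\cdot)$ is a polynomial whose degree is bounded uniformly in $z$. By Cauchy's formula, its coefficients are continuously differentiable in each closed layer.

\medskip
\textbf{Step 3.} We show that $\mathcal P(0,\xi)=\diag(\theta,\theta,\theta^{-1},\theta^{-1})$ with a real constant $\theta\ne0$.

Put $Q:=\Xi^{-1}\mathcal P\,\Xi$. The first relation in \eqref{Pmap} and the symplecticity of $\mathcal P$ give
$$
\mathcal P(0,\xi)=\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad Q(0,\xi)=\begin{pmatrix}A&\xi B\\0&D\end{pmatrix},\qquad A^TD=I,
$$
where $A,B,D$ are real matrix polynomials. Let $d\ge0$ be the degree of $Q(0,\cdot)$, and write its leading coefficient as
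$$
Q_*=\begin{pmatrix}A_*&B_*\\0&D_*\end{pmatrix}\ne0 .
$$

Fix $\eta\in\mathbb C\setminus\{0\}$, put $\xi=\eta/z$, and let $z\to+0$. Rescale the interval $[0,z]$ to $[0,1]$. By \eqref{scaled}, the coefficient matrix of the system for $\Xi^{-1}y$ then converges uniformly to $\eta\mathcal A(0)$. Hence $\Xi^{-1}\mathcal T(z,0,\xi)\Xi\to e^{\eta\mathcal A(0)}$, and similarly for the second medium. Since $\mathcal P(z)=\mathcal T(z,0)\mathcal P(0)\tilde{\mathcal T}(z,0)^{-1}$, we obtain
\begin{equation}\label{blow}
\lim_{z\to+0}z^dQ(z,\eta/z)=\eta^de^{\eta\mathcal A(0)}Q_*e^{-\eta\tilde{\mathcal A}(0)} .
\end{equation}
By Step~2, the functions under the limit sign are Laurent polynomials in $\eta$ with exponents in a fixed finite range. So the limit is also a Laurent polynomial.

Let $\Pi_\pm$ and $\tilde\Pi_\pm$ be the spectral projections of $\mathcal A(0)$ and $\tilde{\mathcal A}(0)$ onto the subspaces \eqref{Vpm}. The function $\Pi_\mp e^{\eta\mathcal A(0)}Q_*e^{-\eta\tilde{\mathcal A}(0)}\tilde\Pi_\pm$ is the product of $e^{\mp2\eta}$ and a matrix polynomial with the constant term $\Pi_\mp Q_*\tilde\Pi_\pm$. Such a product is a Laurent polynomial only if it vanishes. Therefore $Q_*\tilde{\mathcal V}_\pm\subset\mathcal V_\pm$, which means that
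\begin{equation}\label{inter}
A_*\tilde Z_+^{-1}+B_*=Z_+^{-1}D_*,\qquad A_*\tilde Z_-^{-1}-B_*=Z_-^{-1}D_*
\end{equation}
at $z=0$. By \eqref{Z}, we have $Z_+^{-1}+Z_-^{-1}=\nu I$ with $\nu=m/(\mu(m-\mu))>0$. Adding the relations \eqref{inter}, we get
\begin{equation}\label{nu}
\tilde\nu A_*=\nu D_* .
\end{equation}

Suppose that $d>0$. The coefficient of $\xi^{2d}$ in $A^TD=I$ gives $A_*^TD_*=0$, and so $A_*^TA_*=0$ by \eqref{nu}. Since $A_*$ is real, we have $A_*=0$. Then $D_*=0$ by \eqref{nu}, and $B_*=0$ by \eqref{inter}. This contradicts $Q_*\ne0$.

Thus $d=0$. It follows that $A$ and $D$ are constant and $B=0$. By the second relation in \eqref{Peq}, $A=\diag(\theta_1,\theta_2)$. From \eqref{nu} and $A^TD=I$, we get $\theta_1^2=\theta_2^2$. The first relation in \eqref{inter} becomes $Z_+^{-1}=A\tilde Z_+^{-1}A^T$. The off-diagonal entries of $Z_+^{-1}$ and $\tilde Z_+^{-1}$ are positive, so $\theta_1\theta_2>0$. Hence $\theta_1=\theta_2=:\theta$.

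\medskip
\textbf{Step 4.} We show that the two media coincide.

Consider the medium $\hat{\mathcal L}=\theta^{-2}(\tilde\lambda,\tilde\mu,\tilde\rho)$, and mark its objects with a hat. By \eqref{F}, we have $\hat F=\mathcal P(0)\tilde F\mathcal P(0)^{-1}$. So the polynomial $\hat{\mathcal P}(z,\xi):=\mathcal P(z,\xi)\mathcal P(0)^{-1}$ satisfies
$$
\hat{\mathcal P}'=F\hat{\mathcal P}-\hat{\mathcal P}\hat F,\qquad \hat{\mathcal P}(0,\xi)=I .
$$
Assume that $\hat{\mathcal P}(z_{j-1},\xi)\equiv I$ for some $j$. We claim that $\mathcal L=\hat{\mathcal L}$ and $\hat{\mathcal P}\equiv I$ in the layer $[z_{j-1},z_j]$.

In this layer, put $R:=\Gamma\hat{\mathcal P}\hat\Gamma^{-1}=\sum_{k=0}^{d}\xi^kR_k(z)$, where now $d$ is chosen so that $R_d\not\equiv0$. By Lemma~\ref{lem:dirac},
\begin{equation}\label{Req}
R'=\xi(KR-RK)+VR-R\hat V .
\end{equation}
The coefficients of $\xi^{d+1}$ and $\xi^d$ give
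$$
KR_d=R_dK,\qquad R_d'=KR_{d-1}-R_{d-1}K+VR_d-R_d\hat V,
$$
where $R_{-1}=0$. Apply the map $M\mapsto M^\circ:=\frac12(M+KMK)$ to the second relation. Since $K^2=I$, this map annihilates commutators with $K$, and we obtain
\begin{equation}\label{Rd}
R_d'=V^\circ R_d-R_d\hat V^\circ .
\end{equation}
This equation is linear and homogeneous, so $R_d(z_{j-1})\ne0$. Thus the leading coefficient of the polynomial $R(z_{j-1},\cdot)$ commutes with $K$. On the other hand, \eqref{Gamma} gives
$$
R(z_{j-1},\xi)=\Gamma\hat\Gamma^{-1}=I+(\mu'-\hat\mu')\begin{pmatrix}e&0\\0&-e\end{pmatrix}+2\xi(\mu-\hat\mu)\begin{pmatrix}0&-e\\e&0\end{pmatrix},
$$
where $e=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and the coefficients are evaluated at $z_{j-1}+0$. Neither of the two block matrices commutes with $K$. We conclude first that $\mu=\hat\mu$ at $z_{j-1}+0$ and $d=0$, and then that $\mu'=\hat\mu'$ at this point. Hence $R(z_{j-1})=I$.

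The matrices $V^\circ$ and $\hat V^\circ$ are block diagonal with equal diagonal blocks. So \eqref{Rd} implies $R=\diag(g,g)$ with a $(2\times2)$-matrix $g(z)$, and \eqref{Req} becomes
\begin{equation}\label{geq}
g'=V_1g-g\hat V_1=V_2g-g\hat V_2,\qquad g(z_{j-1})=I .
\end{equation}
Put $W:=V_1-V_2$. By \eqref{V},
\begin{equation}\label{W}
W_{12}=\frac1\mu+\frac1m,\qquad W_{11}=\mu'\Bigl(\frac1m-\frac1\mu\Bigr),\qquad W_{21}=2\kappa-(\mu')^2W_{12}.
\end{equation}
From \eqref{geq}, we have $Wg=g\hat W$, that is, $W-\hat W=W(I-g)+(g-I)\hat W$. Therefore,
$$
\|W-\hat W\|\le C\delta(z),\qquad \delta(z):=\|g(z)-I\|+|\mu(z)-\hat\mu(z)| .
$$
The factor $1/m-1/\mu$ is bounded away from zero by \eqref{pos}. So the three formulas \eqref{W}, used in the order written, yield
\begin{equation}\label{diffs}
\Bigl|\frac1m-\frac1{\hat m}\Bigr|\le C\delta,\qquad |\mu'-\hat\mu'|\le C\delta,\qquad |\kappa-\hat\kappa|\le C\delta .
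\end{equation}
Then $\|V_1-\hat V_1\|\le C\delta$, and the equation $g'=V_1(g-I)-(g-I)\hat V_1+V_1-\hat V_1$ gives $\|g'\|\le C\delta$. Since $g=I$ and $\mu=\hat\mu$ at $z_{j-1}+0$, we obtain
$$
\delta(z)\le C\int_{z_{j-1}}^z\delta(x)\,dx .
$$
By Gronwall's lemma, $\delta\equiv0$. Thus $g=I$ and $\mu=\hat\mu$ in the layer, and \eqref{diffs} gives $m=\hat m$ and $\kappa=\hat\kappa$. Consequently, $\lambda=\hat\lambda$, and $\rho=(\mu''-\kappa)/\omega^2=\hat\rho$. Moreover, $\Gamma=\hat\Gamma$, so $\hat{\mathcal P}\equiv I$ in the layer. This proves the claim.

Since $\hat{\mathcal P}$ is continuous in $z$, induction on $j$ shows that $\mathcal L=\hat{\mathcal L}$ on $(0,H)$. In the last layer, this means that $\mu_0=\theta^{-2}\mu_0$. Hence $\theta^2=1$ and $\mathcal L=\tilde{\mathcal L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Suppose that $\Delta$ has no zeros. Step~1 above uses only the following properties of $\tilde\Delta$: the growth estimate, its reality and two-sided power bounds on the physical ray, the conclusion of Lemma~\ref{lem:arg}, and the relation \eqref{zero}. The constant function $1$ has all of them. Hence $\Delta$ is constant, which contradicts \eqref{rayest}. So $\mathfrak S\ne\varnothing$.

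Multiplication of $\lambda,\mu,\rho$ by $c>0$ preserves $k_P$ and $k_S$. By \eqref{F} and \eqref{jost}, it preserves $U_f$ and multiplies $T_f$ by $c$. Thus $\Delta$ is multiplied by $c^2$, and $\mathfrak S$ does not change.

Conversely, let $\mathfrak S=\tilde{\mathfrak S}$. Any common resonance $(\xi^2,q_P,q_S)$ gives $k_P^2=\xi^2-q_P^2=\tilde k_P^2$ and $k_S^2=\xi^2-q_S^2=\tilde k_S^2$. Hence $(\lambda_0,\mu_0,\rho_0)=c\,(\tilde\lambda_0,\tilde\mu_0,\tilde\rho_0)$ with $c=\mu_0/\tilde\mu_0$. It remains to apply Theorem~\ref{thm:main} to the media $\mathcal L$ and $c\tilde{\mathcal L}$.
\end{proof}

\section{Special classes of media}\label{sec:special}

We conclude with three examples. The first one concerns the conjecture from \cite{HI2}, and the other two concern the standard models of seismology. In all of them, the constants $\lambda_0,\mu_0,\rho_0$ are given.

\begin{example}\label{ex:conj}
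Let $f^-$ be obtained from $f$ by changing the signs of $q_P$ and $q_S$. For large $\xi$ on the physical ray, every solution satisfying the free surface conditions has the form $f^-a+fb$ with $a,b\in\mathbb C^2$. Since $\Delta\ne0$, we have $b=\mathsf Ra$. Up to normalization, $\mathsf R$ is the reflection matrix. The two assertions of the conjecture hold for all media of Section~\ref{sec:main}, and in particular for smooth media of constant density.
\begin{enumerate}
\item \emph{The resonances determine the reflection matrix.} This follows from Theorem~\ref{thm:main}, since the resonances determine the medium. The wavenumbers without mode conversion are not needed. Indeed, the conversion amplitudes are proportional to $\Delta_{12}$, and \eqref{four} expresses $\Delta_{12}^2$ through $\Delta$.
\item \emph{The reflection matrix determines the boundary matrix.} If $\mathsf R=\tilde{\mathsf R}$, then $\varphi(H,\xi)$ and $\tilde\varphi(H,\xi)$ have the same column space for large real $\xi$. This is equivalent to the identities $\Delta_{jk}\tilde\Delta_{j'k'}=\Delta_{j'k'}\tilde\Delta_{jk}$ for all pairs of indices, and these extend to all $\xi\in\mathbb C$ by analyticity. Thus \eqref{planes} holds with $\varepsilon=1$. The part of the proof of Theorem~\ref{thm:main} after \eqref{planes} applies without changes and gives $\mathcal L=\tilde{\mathcal L}$. Hence $\mathcal B=\tilde{\mathcal B}$.
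\end{enumerate}
\end{example}

\begin{example}
Suppose that the medium consists of finitely many homogeneous layers over a half-space, and that adjacent materials are different. By Theorem~\ref{thm:main}, the resonances at one frequency determine the number of layers, their thicknesses, and the three constants of each layer. Moreover, no other medium, layered or not, has the same resonances.
\end{example}

\begin{example}
For the homogeneous half-space, \eqref{jost} gives the classical Rayleigh function
$$
\Delta=\mu_0^2\bigl(4\xi^2q_Pq_S-(2\xi^2-k_S^2)^2\bigr).
$$
It is a Laurent polynomial in $t$ with poles of order $2$ at $t=\infty$ and of order $4$ at $t=0$. So there are six resonances, counted with multiplicities. By Theorem~\ref{thm:main}, any medium that has exactly these resonances at one frequency is homogeneous.
\end{example}

Our theorems use the resonances on all four sheets of $\mathcal R$, and they concern uniqueness only. We do not address stability, or the description of the sets $\mathfrak S$ that can occur.

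\end{document}
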